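\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newcommand{\rd}{{\rm d}}
\newcommand{\bt}{\bar\theta}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\title{An exact IKKT-type three-algebra action for the supermembrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Schild form of the superstring needs only a Poisson bracket and a bilinear trace. The known three-algebra actions for the eleven-dimensional supermembrane either use further products of fields or have been derived only approximately. We show that the Bagger-Lambert-Gustavsson action, reduced to a point and evaluated on the Nambu bracket, is classically equivalent to the Bergshoeff-Sezgin-Townsend supermembrane, with no approximation and to all orders in the fermions. This action is quadratic in the fermions and is built from the three-bracket and a bilinear inner product. The equivalence is a duality on three target coordinates, which we solve in closed form using a cubic norm. Every timelike solution is reached on every compact region, and the non-polynomial supersymmetry of the gauge-fixed membrane becomes the polynomial supersymmetry of the three-algebra. Adding a harmonic potential gives the supermembrane in an M2-brane background, including $AdS_4\times S^7$. Double dimensional reduction gives the Poisson-bracket IKKT action with real fermions.
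\end{abstract}

\tableofcontents

\section{Introduction: One bracket and one inner product}

The IKKT model~\cite{IKKT} rests on a special property of the superstring. Once kappa-symmetry is fixed, the Schild action~\cite{Schild} is quadratic in the fermions and refers only to a Lie bracket and an invariant bilinear form. It therefore makes sense on any metric Lie algebra. For the supermembrane~\cite{BST} one would like the same statement with a Filippov three-algebra~\cite{Filippov} in place of the Lie algebra.

Lee and Park~\cite{LP} wrote a covariant supermembrane action in which every derivative sits inside a Nambu bracket~\cite{Nambu}. Their action also multiplies fields together outside the brackets, with terms formally of up to twelfth order in the fermions. It thus requires multilinear inner products, which a metric three-algebra does not provide. They asked for gauge fixings that would bring the supermembrane and the type IIA superstring to a form as simple as IKKT. We give such a form for both, by combining a gauge fixing with a duality.

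\subsection{The Nambu three-algebra and its derivations}

Let $\Sigma$ be a connected oriented three-manifold with coordinates $\xi^i$, $i=0,1,2$, and a nowhere vanishing density $\rho$. Functions on $\Sigma$ form a metric three-algebra,
\begin{equation}
\{f,g,h\}:=\rho^{-1}\epsilon^{ijk}\partial_if\,\partial_jg\,\partial_kh\,,\qquad
\langle f,g\rangle:=\int\rd^3\xi\,\rho\,fg\,.
\label{NB}
\end{equation}
All epsilons are permutation symbols, $\epsilon^{012}=\epsilon_{012}=1$. A volume-preserving vector field
\begin{equation}
A=\rho^{-1}e^i\partial_i\,,\qquad \partial_ie^i=0\,,
\end{equation}
is a derivation of (\ref{NB}). Its flux $F:=\frac12\epsilon_{ijk}e^i\rd\xi^j\wedge\rd\xi^k$ is a closed two-form. The derivation is inner, $A=A_{ab}\{T^a,T^b,\,\cdot\,\}$ with $A_{ab}$ antisymmetric, precisely when $F=A_{ab}\rd T^a\wedge\rd T^b$ is exact. In particular it is always inner locally.

For three such derivations $A_\mu$ we have $A_{\mu ab}(A_\nu T^a)(A_\lambda T^b)=\frac12F_\mu(A_\nu,A_\lambda)$, and hence
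\begin{equation}
\tfrac13\epsilon^{\mu\nu\lambda}A_{\mu ab}\langle A_\nu T^a,A_\lambda T^b\rangle
=\int\rd^3\xi\,\rho^{-1}\det(e^i_\mu)\,.
\label{CS}
\end{equation}
When the flux is not exact we use the right-hand side as the definition. Variations of $A_\mu$ are always inner and compactly supported. Fields take values in a finitely generated Grassmann algebra, and inequalities refer to their numerical parts. We write `$:=$' for definitions and `$\equiv$' for gauge conditions and on-shell equalities.

\subsection{Earlier three-algebra actions}

The closest earlier work is that of Sato~\cite{Sato1,Sato2}. He proposed the reduction to a point of the Bagger-Lambert-Gustavsson (BLG) action~\cite{BL,G} as a model of $\cal M$-theory; see also~\cite{DSS}. To compare it with the supermembrane he introduced a first-order action. He then dropped the cubic term (\ref{CS}) and found agreement up to quadratic order in the derivatives of the fermions and of three of the coordinates. Our actions (\ref{S3}) and (\ref{parent}) are his, up to conventions. What is new is that the first-order action can be solved exactly with the cubic term kept, and that the answer is the complete supermembrane.

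Exact actions of IKKT type were obtained by Furuuchi and Tomino~\cite{FT} for branes in at most six dimensions with two or three times. The recent approach of Katagiri~\cite{Kat} keeps eleven-dimensional covariance but restricts the volume-preserving diffeomorphisms to a subclass.

The idea of removing higher fermionic terms by dualizing the coordinates singled out by the kappa gauge is due to Kallosh and Tseytlin~\cite{KT}, who applied it to the type IIB string. There the duality is a Gaussian integration, which is not the case for the membrane. A non-polynomial duality between the membrane and a theory of three vector fields also appears in the dimensional reduction of the M5-brane~\cite{KSV}.

Section~\ref{M2} states and proves the equivalence in flat spacetime. Section~\ref{curved} extends it to M2-brane backgrounds, and section~\ref{IIA} treats the type IIA string. We close with a discussion. The two algebraic identities on which the argument depends are proved in the appendix.

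\section{Exact three-algebra action for supermembrane in eleven dimensions}\label{M2}

\subsection{The action}

We use the conventions of~\cite{LP}, with a mostly plus metric and $\bt=\theta^TC$, where $C\Gamma^M$ and $C\Gamma^{MN}$ are symmetric. Split $X^M=(Y^\mu,X^I)$ with $\mu=0,1,2$ and $I=3,\dots,10$, and set $P_\pm:=\frac12(1\pm\Gamma_{012})$. The fields of the three-algebra action are eight scalars $X^I$, three derivations $A_\mu=\rho^{-1}e^i_\mu\partial_i$ and a Majorana spinor $\theta=P_-\theta$:
\begin{equation}
\begin{split}
\cS_3:={}&-\tfrac12\langle A_\mu X^I,A^\mu X^I\rangle
-\tfrac1{12}\big\langle\{X^I,X^J,X^K\},\{X^I,X^J,X^K\}\big\rangle
+\tfrac13\epsilon^{\mu\nu\lambda}A_{\mu ab}\langle A_\nu T^a,A_\lambda T^b\rangle\\
&+i\langle\bt,\Gamma^\mu A_\mu\theta\rangle
-\tfrac i2\big\langle\bt,\Gamma_{IJ}\{X^I,X^J,\theta\}\big\rangle\,.
\end{split}
\label{S3}
\end{equation}
This is the BLG action for constant fields, with $\Psi=\sqrt2\,\theta$, $D_\mu=A_\mu$ and $[\,\cdot,\cdot,\cdot\,]=-\{\,\cdot,\cdot,\cdot\,\}$. The density $\rho$ defines the algebra and is not varied.

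Put $\gamma_{ij}:=\partial_iX^I\partial_jX^I$, and let a dot denote contraction with $\eta=\diag(-1,1,1)$. Using (\ref{CS}) and $\det\gamma=\frac16\rho^2\{X^I,X^J,X^K\}^2$, we get
\begin{equation}
\cS_3=\int\rd^3\xi\left(\frac{W}{2\rho}+ie^i_\mu\,\bt\Gamma^\mu\partial_i\theta+\cL_F\right),
\label{S3b}
\end{equation}
where
\begin{equation}
W:=2\det e-\gamma_{ij}\,e^i\!\cdot e^j-\det\gamma\,,\qquad
\cL_F:=-\tfrac i2\epsilon^{ijk}\,\bt\Gamma_{IJ}\partial_i\theta\,\partial_jX^I\partial_kX^J\,.
\end{equation}

For the supermembrane, introduce the one-forms $j^M:=i\bt\Gamma^M\rd\theta$, $k_{MN}:=i\bt\Gamma_{MN}\rd\theta$ and $\Pi^M:=\rd X^M-j^M$. Let $g_{ij}:=\Pi^M_i\Pi_{jM}$, with determinant $g$. The Bergshoeff-Sezgin-Townsend (BST) action~\cite{BST}, to which the action of~\cite{LP} reduces, is
\begin{equation}
\cS_{\rm BST}=-\int\rd^3\xi\sqrt{-g}-\frac12\int k_{MN}\wedge\left(\rd X^M\wedge\rd X^N-j^M\wedge\rd X^N+\tfrac13j^M\wedge j^N\right).
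\label{BSTa}
\end{equation}
It has the kappa-symmetry
\begin{equation}
\delta\theta=\chi\in\ker(1-\Gamma)\,,\qquad\delta X^M=i\bt\Gamma^M\chi\,,\qquad
\Gamma:=\frac{\epsilon^{ijk}\Pi^L_i\Pi^M_j\Pi^N_k\,\Gamma_{LMN}}{6\sqrt{-g}}\,,
\label{kappa}
\end{equation}
where $\Gamma^2=1$ and $\tr\Gamma=0$.

Our main result has three parts.
\begin{itemize}
\item[(a)] \textit{Actions.} Up to a term independent of the dynamical fields, $\cS_3$ is dual to $\cS_{\rm BST}$ in the gauge $P_+\theta\equiv0$. Both follow from one first-order action, the former by eliminating Lagrange multipliers and the latter by eliminating auxiliary fields. No term is neglected.

\item[(b)] \textit{From three-algebra to membrane.} On every solution of $\cS_3$ the quantity $\tau:=W/\rho^2$ is constant. If $\tau>0$, a rescaling sets $\tau=1$. The one-forms
\begin{equation}
\rd Y^\mu:=\rho^{-1}\left[(\cof e)^\mu_i-\gamma_{ij}\eta^{\mu\nu}e^j_\nu\right]\rd\xi^i+i\bt\Gamma^\mu\rd\theta
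\label{dY}
\end{equation}
are then closed, and define $Y^\mu$ on the universal cover of $\Sigma$. On each connected region where $g\neq0$, with a suitable orientation, $(Y^\mu,X^I,\theta)$ solves all the field equations of $\cS_{\rm BST}$.

\item[(c)] \textit{From membrane to three-algebra.} Take any timelike solution of $\cS_{\rm BST}$ and any region of its worldvolume with compact closure. After a constant Lorentz transformation and a kappa transformation, the solution on that region arises as in (b), with $\rho>0$.
\end{itemize}
Here and below $\cof E:=\partial\det E/\partial E$ is the cofactor matrix.

\subsection{Duality of the actions}\label{dual}

We first impose $P_+\theta\equiv0$ in (\ref{BSTa}). Then $\bt\Gamma_{012}=-\bt$, so bilinears with a matrix that anticommutes with $\Gamma_{012}$ vanish. Together with $\Gamma_{\mu\nu}=\epsilon_{\mu\nu\lambda}\Gamma^\lambda\Gamma_{012}$, this gives
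\begin{equation}
j^I=0\,,\qquad k_{\mu I}=0\,,\qquad k_{\mu\nu}=-\epsilon_{\mu\nu\lambda}j^\lambda\,.
\label{bil}
\end{equation}
From now on $\Pi$ denotes the $3\times3$ matrix $\Pi^\mu_i$, so that $g_{ij}=\Pi_i\cdot\Pi_j+\gamma_{ij}$. By (\ref{bil}), the $\mu\nu$ part of the Wess-Zumino form is
\begin{equation}
\tfrac12\epsilon_{\mu\nu\lambda}\,j^\lambda\wedge\left(\rd Y^\mu\wedge\rd Y^\nu-j^\mu\wedge\rd Y^\nu+\tfrac13j^\mu\wedge j^\nu\right)
=\rd Y^0\wedge\rd Y^1\wedge\rd Y^2-\Pi^0\wedge\Pi^1\wedge\Pi^2\,,
\end{equation}
and the $IJ$ part is $\cL_F\,\rd^3\xi$. Dropping the total derivative $\det\partial Y$ leaves
\begin{equation}
\cL_{\rm g.f.}=-\sqrt{-g}-\det\Pi+\cL_F\,.
\label{gf}
\end{equation}

Now consider the first-order Lagrangian, with $e^i_\mu$ unconstrained and $\rho\neq0$ dynamical,
\begin{equation}
\cL_1:=\frac{W}{2\rho}+\frac\rho2-e^i_\mu\Pi^\mu_i+\cL_F\,.
\label{parent}
\end{equation}
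The $Y^\mu$ enter as multipliers for $\partial_ie^i_\mu=0$. Imposing this constraint gives (\ref{S3b}) plus $\frac12\int\rd^3\xi\,\rho$. The term $\frac12\int\rd^3\xi\,\rho$ plays the same role as the volume term of the Schild action.

We next eliminate $e^i_\mu$ and $\rho$ instead. For a pair $x=(m,E)$ of $3\times3$ matrices, with $m$ symmetric, define
\begin{equation}
N(x):=\det m+\tr(mE\eta E^T)+2\det E\,,\qquad
x^\#:=\left(\cof m+E\eta E^T,\ mE\eta+\cof E\right).
\label{N}
\end{equation}
Writing $x^\#=(m^\#,E^\#)$, we have $\delta N=\tr(m^\#\delta m)+2\tr(E^{\#T}\delta E)$. In appendix~\ref{cubic} we prove
\begin{equation}
x^{\#\#}=N(x)\,x\,,\qquad N(x^\#)=N(x)^2\,.
\label{adj}
\end{equation}
The point is that $W$ is this same cubic form:
\begin{equation}
W=N(y)\,,\qquad y:=(-\gamma,e)\,.
\end{equation}

The $e$-equation of (\ref{parent}) says that the second entry of $y^\#$ is $\rho\,\Pi$. Call the first entry $\rho\,n$, so that
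\begin{equation}
n^{ij}:=\rho^{-1}\left[(\cof\gamma)^{ij}+e^i\!\cdot e^j\right].
\end{equation}
With $x:=(n,\Pi)$, the equations for $e$ and $\rho$ read
\begin{equation}
y^\#\equiv\rho\,x\,,\qquad N(y)\equiv\rho^2\,.
\label{aux1}
\end{equation}
By (\ref{adj}) they imply $x^\#=y^{\#\#}/\rho^2=y$ and $N(x)=N(y)^2/\rho^3=\rho$. Conversely, $y=x^\#$ and $\rho=N(x)\neq0$ imply (\ref{aux1}). The auxiliary equations are therefore equivalent to
\begin{equation}
\begin{gathered}
(\cof n)_{ij}\equiv-g_{ij}\,,\qquad e^i_\mu\equiv n^{ij}\Pi_{j\mu}+(\cof\Pi)^i_\mu\,,\\
\rho\equiv\det n+n^{ij}\,\Pi_i\cdot\Pi_j+2\det\Pi\,.
\end{gathered}
\label{aux2}
\end{equation}
Substituting these values, we find
\begin{equation}
\cL_1-\cL_F\equiv\rho-e^i_\mu\Pi^\mu_i=\rho-n^{ij}\,\Pi_i\cdot\Pi_j-3\det\Pi=\det n-\det\Pi\,.
\label{value}
\end{equation}

The first equation in (\ref{aux2}) gives $(\det n)^2=-g$. For $g\neq0$ it has exactly two solutions,
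\begin{equation}
n^{ij}=\pm\sqrt{-g}\,g^{ij}\,,\qquad\det n=\mp\sqrt{-g}\,.
\end{equation}
With the upper sign, (\ref{value}) is exactly (\ref{gf}). With the lower sign it is minus (\ref{gf}) for the opposite orientation of $\Sigma$, since $\det\Pi$ and $\cL_F$ are odd under a reversal. The two branches are exchanged by reversing the orientation and sending $(e,\rho)\to(-e,-\rho)$, which leaves $A_\mu$ and the bracket unchanged. There are no other branches. This proves (a).

We always orient $\Sigma$ so that the upper sign holds. The dictionary is then
\begin{equation}
e^i_\mu\equiv\sqrt{-g}\,g^{ij}\Pi_{j\mu}+(\cof\Pi)^i_\mu\,,\qquad
\rho\equiv\sqrt{-g}\left(g^{ij}\,\Pi_i\cdot\Pi_j-1\right)+2\det\Pi\,.
\label{dict}
\end{equation}
For example, the flat membrane $Y^\mu=\xi^\mu$, $X^I=0$, $\theta=0$ has $\rho=4$ and $A_\mu=\frac12\partial_\mu$. Note that the cubic term in $W$ is the only one that survives on this solution.

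\subsection{Equivalence of the field equations}\label{eom}

Three things remain to be shown. The kappa gauge must be attainable and must lose no equation. Freezing $\rho$ in $\cS_3$ must lose only a constant. And the condition $\rho\neq0$ must exclude no membrane.

\paragraph{The kappa gauge.} Take any timelike configuration, not necessarily gauge fixed. Define $e$ and $\rho$ by (\ref{dict}) and suppose $\rho\neq0$. Set
\begin{equation}
R:=\rho^{-1}\left(e^i_\mu\Pi^I_i\,\Gamma^\mu\Gamma_I+\tfrac16\epsilon^{ijk}\Pi^I_i\Pi^J_j\Pi^K_k\,\Gamma_{IJK}\right).
\label{R}
\end{equation}
This matrix maps $\im P_+$ into $\im P_-$. In appendix~\ref{spinor} we prove
\begin{equation}
\ker(1-\Gamma)=(1-R)\im P_+\,.
\label{graph}
\end{equation}
Hence $\ker(1-\Gamma)$ and $\im P_-$ are complementary subspaces. This has two consequences.

First, the gauge can be reached. Let $\lambda$ be the initial value of $P_+\theta$, and follow the kappa flow (\ref{kappa}) with $\chi=-(1-R)\lambda$ for unit time. The flow exists: its right-hand side at any Grassmann degree involves the fields only at lower degrees, so it can be integrated degree by degree. The numerical parts of the fields, and so that of $\rho$, do not change. Since $P_+\chi=-\lambda$, the flow ends at $P_+\theta=0$.

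Second, no equation is lost. The equations of (\ref{gf}) are $\delta\cS_{\rm BST}/\delta X^M=0$, together with the vanishing of $\delta\cS_{\rm BST}/\delta\theta$ on $\im P_-$. Given the former, kappa invariance makes $\delta\cS_{\rm BST}/\delta\theta$ vanish on $\ker(1-\Gamma)$ as well. It therefore vanishes altogether.

\paragraph{Proof of (b).} Consider a solution of $\cS_3$ at fixed $\rho$. The action is invariant under all diffeomorphisms if $\rho$ is transformed along with the fields. For a compactly supported vector field $v$, the variation $\delta F_\mu=\rd(\iota_vF_\mu)$ is inner. So on a solution only the variation of $\rho$ contributes, and
\begin{equation}
0\equiv-\frac12\int\rd^3\xi\;\tau\,\partial_i(\rho v^i)\,.
\end{equation}
Thus $\tau$ is constant. The scaling $(X^I,A_\mu,\theta)\to(tX^I,t^2A_\mu,t^2\theta)$ multiplies both $\cS_3$ and $\tau$ by $t^6$. Any positive $\tau$ can therefore be set to one, and $\tau=1$ is the $\rho$-equation of (\ref{parent}).

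The derivative of the integrand of (\ref{S3b}) with respect to $e^i_\mu$ is the one-form on the right of (\ref{dY}). Stationarity under $\delta e^i_\mu=\epsilon^{ijk}\partial_ja_{k\mu}$, for arbitrary $a_{k\mu}$, says that this form is closed. It defines $Y^\mu$, and (\ref{dY}) is then the $e$-equation of (\ref{parent}). The $Y$-equation $\partial_ie^i_\mu=0$ holds by definition. The equations for $X^I$ and $\theta$ are the same for (\ref{parent}) and (\ref{S3b}).

We thus have a solution of (\ref{parent}). By section~\ref{dual} it solves the equations of (\ref{gf}) wherever $g\neq0$. Since $\rho\neq0$, it solves all the BST equations.

\paragraph{Proof of (c).} Let $K$ be the compact closure of the region. We first find a Lorentz frame in which the $\rho$ of (\ref{dict}) is positive on $K$. Only numerical parts matter here, so we may set $\theta=0$.

The null directions tangent to the worldvolume form the smooth image of a four-dimensional manifold in the celestial sphere $S^9$, which has measure zero. So there is a null vector $\ell$ that is nowhere tangent. The normal spaces are spacelike, so the projections of $\ell$ obey $\ell_\parallel^2=-\ell_\perp^2<0$ everywhere.

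Choose a frame in which $X^+:=X^0+X^3=\ell_MX^M$. Then $g^{ij}\partial_iX^+\partial_jX^+=\ell_\parallel^2$. Now boost in the $(0,3)$ plane, so that the new time coordinate is $Y^0=\frac12\Lambda X^++O(\Lambda^{-1})$. The metric $g_{ij}$ and the coordinates $Y^1,Y^2$ are unchanged, and $\det\Pi=O(\Lambda)$. Uniformly on $K$,
\begin{equation}
\rho/\sqrt{-g}=\tfrac14\Lambda^2\,\ell_\perp^2+O(\Lambda)\,,
\end{equation}
which is positive for large $\Lambda$.

In this frame we reach the gauge $P_+\theta\equiv0$ as above, and define $e$ and $\rho$ by (\ref{dict}). By section~\ref{dual} the result solves the equations of (\ref{parent}). Hence it solves those of $\cS_3$, with $\tau=1$ and with (\ref{dY}). This completes the proof.

\medskip
The duality exchanges momentum and winding in the usual way. The fluxes of $F_\mu$ through two-cycles are, up to sign, the Noether charges of (\ref{gf}) for translations of $Y^\mu$. The periods of (\ref{dY}) are the windings. For a closed membrane, $A_\mu$ is therefore in general a fixed outer derivation plus an inner one.

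\subsection{Symmetries}

The symmetries of the supermembrane appear in (\ref{S3}) as follows.
\begin{itemize}
\item \textit{Worldvolume diffeomorphism.} Locally we may use it to set $\rho\equiv1$. The remaining volume-preserving diffeomorphisms are the gauge transformations of the three-algebra.

\item \textit{Target-spacetime supersymmetry}, $\delta\theta=\varepsilon$ and $\delta X^M=-i\bt\Gamma^M\varepsilon$. For $\varepsilon=P_-\varepsilon$ this preserves the gauge. It acts on (\ref{S3}) by shifting $\theta$ along the central element $1$.

For $\varepsilon=P_+\varepsilon$ a compensating kappa transformation is needed. By (\ref{graph}) it is $\chi=-(1-R)\varepsilon$. The combined variation is $\delta\theta=R\varepsilon$ and $\delta X^I=-2i\bt\Gamma^I\varepsilon$, which in the variables (\ref{dict}) reads
\begin{equation}
\delta X^I=2i\bar\varepsilon\Gamma^I\theta\,,\qquad
\delta\theta=A_\mu X^I\,\Gamma^\mu\Gamma_I\varepsilon+\tfrac16\{X^I,X^J,X^K\}\Gamma_{IJK}\varepsilon\,.
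\label{susy}
\end{equation}
These are exactly the BLG transformations. Together with $\delta A_\mu=2\{X^I,i\bar\varepsilon\Gamma_\mu\Gamma_I\theta,\,\cdot\,\}$ they leave (\ref{S3}) invariant on any metric three-algebra~\cite{BL}.

\item \textit{Lorentz symmetry.} The subgroup $SO(1,2)\times SO(8)$ is manifest. The other generators are hidden symmetries of the solutions with $\tau>0$ and $g\neq0$. One passes to the membrane by (b), rotates it, restores the kappa gauge, and returns by (\ref{dict}).
\end{itemize}

\section{Supermembrane in M2-brane backgrounds}\label{curved}

Let $H(X^I)$ be a positive harmonic function, and consider the supergravity solution~\cite{DS}
\begin{equation}
\rd s^2=H^{-2/3}\,\rd Y\cdot\rd Y+H^{1/3}\,\rd X^I\rd X^I\,.
\end{equation}
We take the four-form flux to be $-\rd H^{-1}\wedge\rd Y^0\wedge\rd Y^1\wedge\rd Y^2$, for which the Killing spinors are $H^{-1/6}\varepsilon$ with $\varepsilon=P_-\varepsilon$. The Killing gauge~\cite{Kallosh} confines the membrane to the orbit of the bosonic spacetime under these sixteen supersymmetries. This orbit has coordinates $(Y^\mu,X^I,\theta=P_-\theta)$.

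On the orbit, the metric and the super four-form $\cal F$ are invariant under the supertranslations. They are therefore obtained from their values at $\theta=0$ by the replacement $\rd Y^\mu\to\Pi^\mu$. At $\theta=0$ the spinor vielbein is $H^{-1/6}\rd\theta$. There the superspace constraints~\cite{BST} say that $\cal F$ is the bosonic flux plus the flat-space term $-\frac12\rd k_{MN}\wedge\Pi^M\wedge\Pi^N$ written in the orthonormal frame. Using (\ref{bil}),
\begin{equation}
\begin{split}
{\cal F}&=-\rd H^{-1}\wedge\Pi^0\wedge\Pi^1\wedge\Pi^2-\tfrac12H^{-1}\rd k_{\mu\nu}\wedge\Pi^\mu\wedge\Pi^\nu-\tfrac12\rd k_{IJ}\wedge\rd X^I\wedge\rd X^J\\
&=\rd\left(-H^{-1}\Pi^0\wedge\Pi^1\wedge\Pi^2-\tfrac12k_{IJ}\wedge\rd X^I\wedge\rd X^J\right).
\end{split}
\end{equation}
The gauge-fixed Lagrangian is thus
\begin{equation}
\cL^H_{\rm g.f.}=-\sqrt{-\det\left(H^{-2/3}\,\Pi_i\cdot\Pi_j+H^{1/3}\gamma_{ij}\right)}-H^{-1}\det\Pi+\cL_F\,.
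\label{gfH}
\end{equation}
For $AdS_4\times S^7$ this gauge was studied in~\cite{Kallosh,DFFFTT,PST}.

The Lagrangian (\ref{gfH}) is (\ref{gf}) evaluated on $\Pi':=H^{-1/3}\Pi$ and $\gamma':=H^{1/3}\gamma$, with $\cL_F$ unchanged. The elimination in section~\ref{dual} was pointwise, so it applies to the primed quantities. Write the auxiliary fields as $e'=H^{1/3}e$ and $\rho'=H\rho$. Since $W$ is cubic in $(\gamma,e)$, we have $W'=HW$, and
\begin{equation}
\cL^H_1=\frac{W}{2\rho}+\frac{H\rho}2-e^i_\mu\Pi^\mu_i+\cL_F\,.
\label{parentH}
\end{equation}
Eliminating $Y^\mu$ gives
\begin{equation}
\cS^H_3=\cS_3+\tfrac12\big\langle1,H(X)\big\rangle\,.
\label{SH}
\end{equation}
The whole background has become a potential, and the action is still quadratic in the fermions.

The gauge is admissible wherever $\rho\neq0$, by (\ref{graph}) applied in the orthonormal frame. At fixed $\rho$, the proof of (b) shows that $c:=W/\rho^2-H$ is constant. The solution then obeys all the equations of (\ref{parentH}) with $H$ replaced by $H+c$. In particular, take $H=Q/|X|^6$. The single action (\ref{SH}) describes the supermembrane on $AdS_4\times S^7$ for $c=0$, and on the asymptotically flat M2-brane geometry for $c>0$. This is the membrane counterpart of the $AdS_5\times S^5$ string action of~\cite{KT}. Part (c) relied on flat-space Lorentz symmetry, so here the equivalence is restricted to configurations with $\rho\neq0$.

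\section{Double dimensional reduction: Type IIA superstring and IKKT model}\label{IIA}

Return to flat spacetime. Put $X^{10}\equiv\xi^2$ and take all other fields to be independent of $\xi^2$. By~\cite{DHIS}, (\ref{gf}) becomes the type IIA Green-Schwarz Lagrangian, in the real gauge $\Gamma_{012}\theta\equiv-\theta$.

On the three-algebra side, $\partial_ie^i_\mu=0$ is solved locally by
\begin{equation}
A_\mu=\{Z_\mu,\,\cdot\,\}+\phi_\mu\partial_2\,,\qquad
\{f,g\}:=\rho^{-1}(\partial_0f\,\partial_1g-\partial_1f\,\partial_0g)\,.
\end{equation}
With $a,b=3,\dots,9$, the integrand of (\ref{S3}) becomes $\rho$ times
\begin{equation}
\begin{split}
&-\tfrac12\{Z_\mu,X^a\}\{Z^\mu,X^a\}-\tfrac14\{X^a,X^b\}^2-\tfrac12\phi_\mu\phi^\mu+\tfrac12\epsilon^{\mu\nu\lambda}\{Z_\mu,Z_\nu\}\phi_\lambda\\
&+i\bt\Gamma^\mu\{Z_\mu,\theta\}+i\bt\Gamma_a\Gamma_{10}\{X^a,\theta\}\,.
\end{split}
\end{equation}
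The field $\phi_\mu$ is auxiliary, as in the mechanism of Mukhi and Papageorgakis~\cite{MP}. Eliminating it produces $-\frac14\{Z_\mu,Z_\nu\}\{Z^\mu,Z^\nu\}$.

Now define $Z^m:=(Z^\mu,X^a)$ and the Majorana-Weyl spinor $\psi:=(1+\Gamma_{10})\theta/\sqrt2$. Then $\bar\psi\Gamma_m\psi'=\bt\Gamma_m(1+\Gamma_{10})\theta'$. By (\ref{bil}) this is $\bt\Gamma_\mu\theta'$ for $m=\mu$, and $\bt\Gamma_a\Gamma_{10}\theta'$ for $m=a$. Restoring the volume term, we obtain
\begin{equation}
\cS_{\rm IIA}\equiv\int\rd^2\xi\,\rho\left(-\tfrac14\{Z^m,Z^n\}\{Z_m,Z_n\}+i\bar\psi\Gamma_m\{Z^m,\psi\}+\tfrac12\right).
\end{equation}
This is the Lorentzian Schild action whose matrix regularization is the IKKT model. All the fields are real, and the continuation $\theta^2\to i\theta^2$ used in~\cite{IKKT,LP} is not needed. The result is the type IIA analogue of the flat-space dual action found for type IIB in~\cite{KT}. It also serves as a check on the coefficients in (\ref{S3}).

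\section{Discussion}

We have shown that the eleven-dimensional supermembrane is related to the point-reduced BLG action in the way that the superstring is related to the point-reduced Yang-Mills action. In each case the relation is exact when the algebra is the algebra of functions on the worldvolume. The multilinear inner products of~\cite{LP} and the approximation of~\cite{Sato1} can both be dispensed with. The cost, compared with~\cite{LP}, is that only $SO(1,2)\times SO(8)$ of the Lorentz group remains manifest.

The equivalence is classical. As with the Schild action, fixing the volume form introduces an integration constant, and we have identified only the sector $\tau>0$ with the Minkowskian membrane. We have not computed the Jacobian of the duality, nor constructed finite-dimensional three-algebras that approximate (\ref{NB}). The result does show that, for the action itself, such a regularization would have to supply only a metric three-algebra and its derivations, and no associative product.

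\appendix
\section{Two algebraic identities}

Both identities below are algebraic. It is enough to prove them on a dense set of complex matrices. They then hold for all numerical entries, and by Taylor expansion for Grassmann-even entries.

\subsection{The cubic identity}\label{cubic}

The relations (\ref{adj}) are the adjoint identities familiar from Jordan algebras of degree three~\cite{McC}. We verify them directly for (\ref{N}).

Let $S\in SL(3,\mathbb C)$, and let $L\eta L^T=\eta$ with $\det L=1$. The form $N$ is invariant under
\begin{equation}
m\to S^{-T}mS^{-1}\,,\qquad E\to SEL\,.
\end{equation}
Being the gradient of $N$, $x^\#$ transforms in the same way with $(S,L)$ replaced by $(S^{-T},L^{-T})$. Hence $x^{\#\#}$ transforms like $x$, and (\ref{adj}) is covariant.

For generic $x$, we can choose $S$ to diagonalize the two quadratic forms $m^{-1}$ and $E\eta E^T$ simultaneously. The rows of $E$ are then orthogonal and non-null, and $L$ turns them onto the axes. So we may take $m=\diag(a_0,-a_1,-a_2)$ and $E=\diag(E_0,E_1,E_2)$. Associate to this pair the matrix
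\begin{equation}
M(x):=\begin{pmatrix}a_0&E_2&E_1\\E_2&a_1&E_0\\E_1&E_0&a_2\end{pmatrix}.
\end{equation}
From (\ref{N}),
\begin{equation}
N(x)=a_0a_1a_2-\sum_ia_iE_i^2+2E_0E_1E_2=\det M(x)\,.
\end{equation}
Moreover $x^\#$ is again diagonal, with $a_i^\#=a_ja_k-E_i^2$ and $E_i^\#=E_jE_k-a_iE_i$, where $(i,j,k)$ is a cyclic permutation of $(0,1,2)$. That is, $M(x^\#)=\cof M(x)$. Now (\ref{adj}) follows from $\cof\cof M=(\det M)M$ and $\det\cof M=(\det M)^2$.

\subsection{The spinor identity}\label{spinor}

Both sides of (\ref{graph}) have dimension sixteen. It therefore suffices to prove $(1-\Gamma)(1-R)\varepsilon=0$ for $\varepsilon=P_+\varepsilon$. This statement is covariant under the complexification of $SL(3)\times Spin(1,2)\times Spin(8)$.

For generic data we diagonalize $\Pi_i\cdot\Pi_j$ and $\Pi^I_i\Pi^I_j$ simultaneously, and rotate so that
\begin{equation}
\Pi^\mu_i=E_i\,\delta^\mu_i\,,\qquad\Pi^I_i=z_i\,\delta^I_{i+3}\,.
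\end{equation}
There is no implied sum over $i$ in this subsection. Choose $b_i$ with $b_i^2=-\eta_{ii}z_i^2$, and define
\begin{equation}
J_i:=(z_i/b_i)\,\Gamma^i\Gamma_{i+3}\,.
\end{equation}
The $J_i$ square to one, commute with each other and anticommute with $\Gamma_{012}$.

Write $E_i=r_ic_i$ and $b_i=r_is_i$, with $c_i:=\cosh\varphi_i$ and $s_i:=\sinh\varphi_i$. Then $g_{ij}=\diag(\eta_{ii}r_i^2)$, and the signs of the $r_i$ can be chosen so that $\sqrt{-g}=r_0r_1r_2$. Since $\Pi^M_i\Gamma_M=r_i\Gamma_i\,e^{\varphi_iJ_i}$, we have
\begin{equation}
\Gamma=\Gamma_{012}\,e^{\Phi}=e^{-\Phi/2}\,\Gamma_{012}\,e^{\Phi/2}\,,\qquad\Phi:=\sum_i\varphi_iJ_i\,.
\label{GPhi}
\end{equation}

In this frame (\ref{dict}) makes $e$ diagonal, with
\begin{equation}
e^i_i=r_jr_k\,(c_i+c_jc_k)\,,\qquad
\rho=r_0r_1r_2\Big(\sum_ic_i^2-1+2c_0c_1c_2\Big)\,.
\end{equation}
Also $\Gamma^0\Gamma_3\Gamma^1\Gamma_4\Gamma^2\Gamma_5=-\Gamma_{345}\Gamma_{012}$. Hence (\ref{R}) gives
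\begin{equation}
R\,\varepsilon=\frac{\sum_is_i(c_i+c_jc_k)J_i-s_0s_1s_2\,J_0J_1J_2}{\sum_ic_i^2-1+2c_0c_1c_2}\;\varepsilon\,.
\label{Rdiag}
\end{equation}

Put $\alpha:=\frac12(\varphi_0+\varphi_1+\varphi_2)$ and $D:=4\prod_i\cosh(\alpha-\varphi_i)$. The product formulae for hyperbolic functions give
\begin{equation}
\begin{aligned}
D\cosh\alpha&=\big[c_0+\cosh(\varphi_1+\varphi_2)\big]\big[c_0+\cosh(\varphi_1-\varphi_2)\big]=\sum_ic_i^2-1+2c_0c_1c_2\,,\\
D\sinh\alpha&=\big[s_0+\sinh(\varphi_1+\varphi_2)\big]\big[c_0+\cosh(\varphi_1-\varphi_2)\big]=\sum_is_i(c_i+c_jc_k)-s_0s_1s_2\,.
\end{aligned}
\end{equation}
Apply these on each joint eigenspace of the $J_i$, with $\varphi_i$ replaced by $\varphi_iJ_i$. The operator in (\ref{Rdiag}) is then seen to be $\tanh(\Phi/2)$. Therefore
\begin{equation}
(1-R)\,\varepsilon=e^{-\Phi/2}\,\big[\cosh(\Phi/2)\big]^{-1}\varepsilon\,.
\end{equation}
Since $\cosh(\Phi/2)$ commutes with $\Gamma_{012}$, (\ref{GPhi}) shows that $\Gamma$ fixes this spinor. This proves (\ref{graph}).

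\end{document}
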